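# Absence of local integrals of motion in the interacting Stark chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless fermions with nearest-neighbor interaction $U$ in a uniform field $\gamma$. Flow-equation calculations suggest that the infinite chain is many-body localized at arbitrarily small field. We prove that, for all but countably many $\gamma$ and then all but countably many $U$, it has no local integral of motion at all: every conserved operator that is a norm limit of local operators is a multiple of the identity. The result covers strong fields and weak interactions, and assumes neither a decay rate nor any spectral property. We also show that every nonscalar local operator spreads without bound, and we bound long-time autocorrelations. The proof constructs enough nondegenerate eigenstates of a domain wall to carry its full entropy. In 2D we prove that a diagonal field of any strength leaves pairs of particles ballistic for generic $U$.

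## I. Introduction

A basic question about an interacting quantum system is whether it can store local information forever. In many-body localization (MBL) this information is carried by local integrals of motion (LIOMs), which are conserved operators that are local up to decaying tails [1]. A uniform field localizes free lattice particles without any disorder [2], and it was proposed that this survives interactions as Stark MBL [3]. Approximate LIOMs [4] and long-lived dynamical l-bits [5] have since been constructed for tilted chains. Herre, Liu, Rausch, Karrasch and Kennes [6] computed LIOMs with truncated flow equations. Their critical field decreases with system size, which suggests localization at every nonzero field in 1D, as argued earlier in Ref. [7]. They found weaker signs of localization in 2D. Other numerical work finds subdiffusion instead [8].

Rigorous results have left the question open. De Roeck, Hannani, Lerose and Vandenbosch proved pure point spectrum for any finite number of particles [9]. Shang, Kim and Kuwahara proved confinement bounds at fixed particle number and excluded a logarithmic light cone for a pair-hopping model. They list the standard chain at positive density as an open problem [10]. Hokkyo excluded higher conserved quantities of finite range in XXZ chains with nonuniform fields [11], which does not constrain operators with tails.

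The closest result is that of Kloss, Halimeh, Lazarides and Bar Lev [12]. They observed that the chain is invariant under a reflection combined with particle-hole conjugation. From this they deduced infinite-time transport in finite chains, *assuming* that the spectrum is essentially nondegenerate. That assumption is the main difficulty, because LIOMs together with the symmetry would force massive degeneracy.

Here we prove, with no spectral assumption, that the infinite chain generically has no LIOM. We take the use of mirror symmetry from Ref. [12]. We apply it to a domain wall in the infinite chain, where an entropy argument shows that a small fraction of nondegenerate levels suffices. We then prove that this fraction exists. At weak field the first-order level shifts have rational expansion coefficients, and the primes in their denominators identify the level. Analyticity carries the conclusion to generic parameters.

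Section II defines the model. Section III constructs the nondegenerate states, using an expansion derived in Appendix A and a counting argument given in Appendix B. Section IV contains the results, with the 2D proof in Appendix C. Section V discusses their scope.

## II. The Model

We label sites by $x\in\mathbb Z+\frac12$ and consider

$$
H=\sum_x\left(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x+U n_xn_{x+1}+\gamma x\,n_x\right),\qquad \gamma>0 .\tag{1}
$$

Up to a reflection and a chemical potential, this is the chain of Ref. [6].

Let $\mathfrak A$ be the algebra of *quasi-local* operators, meaning operator-norm limits of operators with finite support. Let $\mathfrak A_0$ be its number-conserving part. The infinite-temperature state is the normalized trace $\tau$. It is at half filling, and $\tau(O^\dagger O)=0$ only for $O=0$.

Lieb–Robinson bounds [13], applied in the interaction picture of the on-site potential, define $O(t)$ on $\mathfrak A$ as the norm limit of the finite-chain evolutions. This limit is continuous in $t$ and independent of bounded boundary terms. A translation changes $H$ by a multiple of the particle number, so translations commute with the dynamics on $\mathfrak A_0$.

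A *LIOM* is a nonscalar $Q\in\mathfrak A$ with $Q(t)=Q$ for all $t$. Its tails may decay arbitrarily slowly. At $U=0$ the occupations of the Wannier–Stark orbitals are LIOMs.

We say that a statement holds for *generic* $(\gamma,U)$ if it holds for all $\gamma$ outside a countable set and, for each such $\gamma$, for all real $U$ outside a countable set.

## III. The Method

### A. The domain-wall sector

*States.* Let $\mathcal F$ be the Fock space built on the configuration in which exactly the sites $x<0$ are filled. Put

$$
\delta n_x=n_x-\mathbf 1[x<0],\qquad D=\sum_x x\,\delta n_x\ge0 .
$$

The neutral subspace $\mathcal F_0$ is defined by $\sum_x\delta n_x=0$. Its configurations correspond to partitions $\lambda$, with particles at $\lambda_i-i+\frac12$ and $D=|\lambda|$. The level $\mathcal L_n=\{D=n\}$ of $\mathcal F_0$ therefore has dimension $p(n)$, the number of partitions of $n$. This description of a Stark chain was used for Ising interfaces in Ref. [14].

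We use the standard boson-fermion correspondence [15]. Define

$$
e_d(y)=c^\dagger_{y-d/2}\,c_{y+d/2},\qquad a_d=\sum_y e_d(y)\quad(d\ne0).
$$

Then $a_{-d}=a_d^\dagger$ and $[a_k,a_l]=k\,\delta_{k+l,0}$. On $\mathcal F_0$ we have $D=\sum_{k\ge1}a_{-k}a_k$. The normalized vectors $|\mu\rangle\propto\prod_i a_{-\mu_i}|\emptyset\rangle$, with $\mu$ a partition of $n$, form a second orthonormal basis of $\mathcal L_n$.

*Hamiltonian.* On $\mathcal F_0$ set

$$
H_w=\gamma D+a_1+a_{-1}+UV,\qquad V=-\tfrac12\sum_x(n_x-n_{x+1})^2 .\tag{2}
$$

A configuration $\lambda$ with $j$ distinct part sizes has $V=-(j+\frac12)$ and $D\ge j(j+1)/2$. Hence

$$
V^2\le 2D+1,\qquad a_{-1}a_1\le D .\tag{3}
$$

Both perturbations of $\gamma D$ are thus infinitesimally $D$-bounded. It follows that $H_w$ is self-adjoint on the domain of $D$, is bounded below, and has compact resolvent.

The restrictions of (1) and (2) to a finite interval differ by a chemical potential, boundary terms and a constant. On any fixed configuration, the restriction of (2) agrees with $H_w$ once the interval is large. Configurations span a core, so the unitary groups converge strongly. Consequently $O(t)=e^{itH_w}Oe^{-itH_w}$ on $\mathcal F_0$ for all $O\in\mathfrak A_0$.

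*Mirror symmetry.* The automorphism $c_x\mapsto(-1)^{x-1/2}c^\dagger_{-x}$ fixes the reference state, so it is implemented by a unitary $R$. This unitary preserves $\mathcal F_0$ and commutes with $D$, $a_{\pm1}$ and $V$. Every nondegenerate eigenvector $\psi$ of $H_w$ therefore satisfies

$$
\langle\psi|O|\psi\rangle=\langle\psi|ROR^\dagger|\psi\rangle .\tag{4}
$$

### B. Lifting the degeneracies

Put $z=2/\gamma$ and $W=\exp[\frac z2(a_1-a_{-1})]$. At $U=0$ we have $W^\dagger H_wW=\gamma D-1/\gamma$, so the $n$th eigenvalue is $p(n)$-fold degenerate. Its first-order splitting in $U$ is given by

$$
K_n(z)=P_nW^\dagger VWP_n ,
$$

where $P_n$ projects onto $\mathcal L_n$. Since $W$ displaces a single oscillator, (3) shows that $K_n(z)$ is real analytic in $z$.

Let $h_d=\sum_{j=1}^{|d|}(2j-1)^{-1}$. For a partition $\mu$ define

$$
A(\mu)=\sum_i\frac{\mu_i}{4\mu_i^2-1},\qquad B(\mu)=\sum_i\mu_i^3,\qquad G(\mu)=\sum_ig(\mu_i)+\sum_{i<j}g(\mu_i,\mu_j),
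$$

where

$$
\begin{aligned}
g(k)&=-\tfrac16k(5k^2+1)\,h_k-2k\sum_{d=1}^{k-1}(k-d)\,h_d,\\
g(k,l)&=-(2-\delta_{kl})\,kl\,\left(h_{k+l}+h_{k-l}-2h_k-2h_l\right).
\end{aligned}\tag{5}
$$

**Proposition 1.** Fix $n$. As $z\to\infty$, the eigenvalues of $K_n(z)$, labelled by the partitions $\mu$ of $n$, are

$$
k_n(z)-\frac{4A(\mu)}{\pi^2z}-\frac{(\log z+\kappa)B(\mu)+2G(\mu)}{2\pi^2z^3}+O(z^{-7/2}).\tag{6}
$$

Here $k_n(z)$ does not depend on $\mu$, and $\kappa$ is an absolute constant.

Call $\mu$ *identifiable* if no other partition of the same size has the same values of $A$, $B$ and $G$. By the Hardy–Ramanujan formula, $\log p(N)\sim s_0\sqrt N$ with $s_0=\pi\sqrt{2/3}$. Identifiable partitions attain this growth rate.

**Proposition 2.** As $N\to\infty$, there are at least $e^{(s_0-o(1))\sqrt N}$ identifiable partitions of size at most $N+o(N)$.

These propositions are proved in Appendices A and B. We now pass to finite field and interaction.

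**Proposition 3.** For generic $(\gamma,U)$ and $N\to\infty$, the operator $H_w$ has at least $e^{(s_0-o(1))\sqrt N}$ nondegenerate eigenvectors with $\langle D\rangle\le N+o(N)$.

*Proof.* The eigenvalues of $K_n(z)$ can be chosen analytic in real $z$ [16]. By (6), each identifiable partition of $n$ gives a simple eigenvalue at a sufficiently large $z$. The corresponding analytic branch differs from every other branch, so it meets them at only countably many $z$. Discard these values for all $n$, and fix any remaining $\gamma$.

As a function of $U$, $H_w$ is a self-adjoint analytic family of type (A) with compact resolvent. It therefore has a complete orthonormal set of real-analytic eigenvectors with real-analytic eigenvalues $E_j(U)$ [16, Theorem VII.3.9]. The branches that start at $\gamma n-1/\gamma$ have the eigenvalues of $K_n(z)$ as their initial slopes.

A branch whose slope is a simple eigenvalue differs from every other branch in its value or its slope at $U=0$. It is thus nondegenerate outside a countable set of $U$. Discard these values for all such branches.

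It remains to bound $\langle D\rangle$. Along a branch, (3) and the Hellmann–Feynman formula give

$$
\gamma\langle D\rangle\le E+2\langle D\rangle^{1/2}+|U|\,(2\langle D\rangle+1)^{1/2},\qquad |E'(U)|\le(2\langle D\rangle+1)^{1/2}.
$$

On a bounded interval of $U$ these imply $|E'|=O(\sqrt{|E|+1})$, uniformly over the branches. A branch starting from level $n\ge1$ therefore has $E=\gamma n+O(\sqrt n)$ and $\langle D\rangle\le n+O(\sqrt n)$. Proposition 2 supplies the required number of branches. ∎

## IV. Results

### A. Absence of integrals of motion in 1D

Our main result is the following.

**Theorem 1.** For generic $(\gamma,U)$ the infinite chain (1) has these properties.

(a) If $Q\in\mathfrak A$ satisfies $Q(t)=e^{i\omega t}Q$ for some real $\omega$ and all $t$, then $Q$ is a multiple of the identity. In particular, there is no LIOM.

(b) For every nonscalar $O\in\mathfrak A$ there is a $\delta>0$ with the following property. For every finite interval $I$, there is a time $t$ at which $O(t)$ has norm distance greater than $\delta$ from all operators supported in $I$.

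*Proof.* We use Theorem 2, which is proved independently in the next subsection.

(a) Let $Q\in\mathfrak A_0$ be conserved, Hermitian and traceless. Equation (7) gives $\tau(Q^2)\le\frac12\tau(Q^2)$, so $Q=0$. Hence all conserved elements of $\mathfrak A_0$ are scalars.

Now let $Q(t)=e^{i\omega t}Q$. Let $Q_q$ be the Fourier component of $Q$, under global phase rotations, that changes the particle number by $q$. It obeys the same equation. Both $Q_q^\dagger Q_q$ and $Q_qQ_q^\dagger$ are conserved elements of $\mathfrak A_0$, so both equal the scalar $\|Q_q\|^2$.

For $q\ne0$, one of $Q_q$ and $Q_q^\dagger$ annihilates the empty lattice, which forces $Q_q=0$. Thus $Q=Q_0$ is a multiple of a unitary. If $Q\neq0$, this unitary conjugates $H_w$ into $H_w+\omega$. Since $H_w$ is bounded below, $\omega=0$, and $Q$ is a scalar.

(b) If no such $\delta$ exists, the orbit $\{O(t)\}$ is totally bounded, because the operators on a finite interval form a finite-dimensional space. Then $t\mapsto O(t)$ is almost periodic. By the Bochner–Fejér approximation theorem, $O$ lies in the closed span of the coefficients

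$$
\lim_{T\to\infty}\frac1T\int_0^Te^{-i\omega t}O(t)\,dt .
$$

These are scalars by (a), so $O$ is a scalar. ∎

The theorem also constrains finite-size constructions. Suppose that uniformly bounded operators $Q_L$ commute with the Hamiltonians on $[-L,L]$. Suppose also that their tails beyond distance $\ell$ from the origin obey an $L$-independent norm bound that vanishes as $\ell\to\infty$. The sequence is then precompact, and each limit point is conserved. Hence $\|Q_L-\tau(Q_L)\|\to0$. Nontrivial exact integrals of motion of finite chains therefore cannot stay localized in the bulk as $L$ grows.

### B. Memory at long times

**Theorem 2.** For generic $(\gamma,U)$ there are stationary states $\omega_N$ of the infinite chain with $\omega_N(O)\to\tau(O)$ for all $O\in\mathfrak A$, such that every traceless Hermitian $O\in\mathfrak A_0$ obeys

$$
\limsup_{N\to\infty}\ \lim_{T\to\infty}\frac1T\int_0^T\omega_N\big(O(t)\,O\big)\,dt\ \le\ \tfrac12\,\tau(O^2).\tag{7}
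$$

In this order of limits, every such observable loses at least half of its autocorrelation, however it is dressed and however strong the field is.

*Proof.* Let $\varrho_N$ be the uniform mixture of the $\mathcal N$ eigenvectors from Proposition 3. We compare it with the product state $\sigma=e^{-\beta D}/Z$ on $\mathcal F$, where $\beta=\pi/\sqrt{6N}$. Here

$$
\log Z=2\sum_{x>0}\log(1+e^{-\beta x})=\frac{\pi^2}{6\beta}+O(1).
$$

Since $\beta N+\pi^2/(6\beta)=s_0\sqrt N$, the relative entropy satisfies

$$
S(\varrho_N\|\sigma)=-\log\mathcal N+\beta\,\varrho_N(D)+\log Z\le\epsilon\sqrt N
$$

for some $\epsilon=\epsilon_N\to0$. We may take $\epsilon\ge N^{-1/2}$.

Put $\ell=\lfloor\epsilon^{-1/8}\rfloor$ and $M=\lfloor\sqrt{\epsilon N}\rfloor$. For $1\le j\le M$ define the disjoint blocks

$$
\Lambda_j=I_j\cup(-I_j),\qquad I_j=\big(2\ell(j-1),\,2\ell j\big).
$$

Relative entropy with respect to a product state is superadditive. (For fermions, order the sites so that each block is contiguous and apply the Jordan–Wigner map.) Some block $\Lambda_j$ therefore has relative entropy at most $\epsilon\sqrt N/M=O(\epsilon^{1/2})$. By Pinsker's inequality, $\varrho_N$ and $\sigma$ agree on this block up to $o(1)$ in trace norm.

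Moreover, $\beta\sum_{x\in\Lambda_j}|x|\le8\beta\ell^2M=O(\epsilon^{1/4})$, so $\sigma$ is close to $\tau$ there. Thus

$$
\big\|(\varrho_N-\tau)|_{\Lambda_j}\big\|_1\to0 .\tag{8}
$$

Let $O'$ be the translate of $O$ from the origin to the center of $I_j$, and define $\omega_N(O)=\varrho_N(O')$. These states are stationary. They converge to $\tau$ by (8), because $\ell\to\infty$.

For a nondegenerate eigenvector $\psi$, the time average of $\langle\psi|O'(t)O'|\psi\rangle$ equals $\langle\psi|O'|\psi\rangle^2$. With $O''=RO'R^\dagger$, equation (4) gives

$$
\langle\psi|O'|\psi\rangle^2=\tfrac14\langle\psi|O'+O''|\psi\rangle^2\le\tfrac14\langle\psi|(O'+O'')^2|\psi\rangle .
$$

Up to $o(1)$ in norm, $O'$ and $O''$ are traceless operators on the disjoint sets $I_j$ and $-I_j$. By (8), the average of the right side over the eigenvectors in $\varrho_N$ tends to $\frac12\tau(O^2)$. ∎

### C. Pair transport in 2D

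Reference [6] also studies the square lattice with the potential $\gamma(x_1+x_2)$, where single particles are localized. Mallick, Andreanov and Flach found that a contact interaction produces mobile pairs in such Wannier–Stark flat bands [17]. Appendix C proves this effect for the spinless nearest-neighbor model at every field.

**Theorem 3.** For every $\gamma>0$ and all $U$ outside a discrete set, the 2D model has a two-particle wave packet of finite initial width whose center of mass moves ballistically. Its root-mean-square displacement perpendicular to the field grows linearly with the number of Bloch periods.

## V. Discussion

For generic parameters the interacting Stark chain has no localized phase in the sense of LIOMs, at either weak or strong field. The crossing found in Ref. [6] therefore cannot mark the onset of such a phase. The operators produced by the truncated flow are approximate integrals of motion, and their expansion cannot converge in norm to a LIOM of the infinite chain. This is compatible with long prethermal lifetimes [5] and with pure point spectrum at fixed particle number [9].

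The results have four limits.

- The exceptional sets are not explicit, so no individual numerical pair $(\gamma,U)$ is certified.
- The 1D proofs give no relaxation time.
- Locality is measured in operator norm. We do not exclude conserved operators that are local only in the weaker norm $\tau(O^\dagger O)^{1/2}$, and the limits in (7) have not been exchanged. Whether the infinite-temperature autocorrelation decays to zero remains open.
- The 2D result concerns two particles.

## Appendix A: The weak-field expansion

We prove Proposition 1.

*Two-body form.* Consider the sum of all translates of a number-conserving operator with rapidly decaying tails. In the configuration basis of $\mathcal L_n$, its off-diagonal elements and the differences of its diagonal elements converge absolutely. The sum thus defines an operator on $\mathcal L_n$ up to a scalar. We write $\simeq$ for equality in this sense. In particular, $\sum_xn_x\simeq0$.

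For a rapidly decaying function $w(s,d)$ on $\mathbb Z^2$, even in each argument, define

$$
\mathcal O[w]=\sum_{d\in\mathbb Z}\sum_{y,y'}w(y-y',d)\,e_d(y)^\dagger e_d(y').
$$

We reorder the terms with $d<0$ using $[e_d(y),e_d(y')^\dagger]=\delta_{yy'}(n_{y-d/2}-n_{y+d/2})$. In the term $d=0$ we insert $n_y=\delta n_y+\mathbf 1[y<0]$ and use neutrality. This gives

$$
\begin{aligned}
\mathcal O[w]\simeq{}&2\sum_{d\ge1}\sum_{y,y'}w(y-y',d)\,e_d(y)^\dagger e_d(y')\\
&+\sum_{y,y'}w(y-y',0)\,\delta n_y\delta n_{y'}-\sum_y|\delta n_y|\sum_{|s|<|y|}w(s,0).
\end{aligned}\tag{A1}
$$

On $\mathcal L_n$ only values with $|s|,|d|\le2n$ enter. We extend the definition to arbitrary even $w$ by truncating to this square. If $w=f(d)$, the second line of (A1) is $-2f(0)D\simeq0$, so

$$
\mathcal O[f(d)]\simeq2\sum_{d\ge1}f(d)\,a_{-d}a_d .\tag{A2}
$$

Next write $y=v+s/2$ and $y'=v-s/2$. Then

$$
e_d(y)^\dagger e_d(y')=\delta_{s0}\,n_{y+d/2}-c^\dagger_{v+\frac{s+d}2}c^\dagger_{v-\frac{s+d}2}c_{v+\frac{s-d}2}c_{v-\frac{s-d}2}.
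$$

The first term sums to a multiple of the particle number. The second is odd under $s\leftrightarrow d$. Hence

$$
\mathcal O[w(s,d)]\simeq-\mathcal O[w(d,s)].\tag{A3}
$$

In terms of Bessel functions, $W^\dagger c_xW=\sum_mJ_{m-x}(z)c_m$. Therefore

$$
W^\dagger n_xW=\sum_{d,y}f_d(y-x)\,e_d(y),\qquad f_d(r)=J_{r-d/2}(z)J_{r+d/2}(z).
$$

Graf's addition formula gives $|\sum_rf_d(r)e^{2i\theta r}|=|J_d(2z\sin\theta)|$. We insert this expansion into $V$, keep the terms that conserve $D$, and sum over $x$ by Parseval's identity. The result is $K_n\simeq-\frac12\mathcal O[w_z]$, with

$$
w_z(s,d)=\frac4\pi\int_0^\pi\sin^2\theta\,\cos(2s\theta)\,J_d(2z\sin\theta)^2\,d\theta .
$$

By (A3), we may replace $w_z$ with $u_z(s,d)=\frac12[w_z(s,d)-w_z(d,s)]$.

*Asymptotics of the kernel.* Define, with meromorphic continuation in $\xi$,

$$
\phi_s(\xi)=\frac1\pi\int_0^\pi\sin^{2\xi}\theta\,\cos(2s\theta)\,d\theta
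=\frac{\Gamma(\xi+\frac12)}{\sqrt\pi\,\Gamma(\xi+1)}\prod_{j=1}^{|s|}\frac{j-1-\xi}{j+\xi}.
$$

It obeys $\xi(\xi-\frac12)\phi_s(\xi-1)=(\xi^2-s^2)\phi_s(\xi)$. Neumann's formula for the square of a Bessel function reads $J_d(x)^2=\sum_{j\ge0}(-1)^jx^{2j}\phi_d(j)/j!^2$. Together these give

$$
u_z=2\sum_{j\ge0}\frac{(-1)^j(2z)^{2j}}{j!^2}\,m(j+1),\qquad m(\xi)=\frac{(s^2-d^2)\,\phi_s(\xi)\phi_d(\xi)}{\xi(\xi-\frac12)} .
$$

This series has the Mellin–Barnes representation

$$
u_z=\frac1{2\pi i}\int_{\operatorname{Re}\xi=3/4}2\,\frac{\Gamma(1-\xi)}{\Gamma(\xi)}\,(2z)^{2\xi-2}\,m(\xi)\,d\xi ,\tag{A4}
$$

as one checks by closing the contour to the right.

In vertical strips, Stirling's formula gives $|\Gamma(1-\xi)/\Gamma(\xi)|=O(|\xi|^{1-2\operatorname{Re}\xi})$ and $m(\xi)=m_\infty\xi^{-3}+O(|\xi|^{-4})$, with a constant $m_\infty$. Subtract $m_\infty/[\xi(\xi+1)(\xi+2)]$ from $m$. The subtracted term contributes

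$$
2m_\infty J_3(4z)/(2z)^3=O(z^{-7/2}),
$$

and its integrand has no pole in $|\operatorname{Re}\xi|\le\frac34$. The remaining integrand is $O(|\xi|^{-3/2})$ in this strip. We move its contour to $\operatorname{Re}\xi=-\frac34$, where the integral is $O(z^{-7/2})$.

The contour crosses a simple pole at $\xi=\frac12$ and a double pole at $\xi=-\frac12$. Their residues follow from

$$
\phi_s(\tfrac12)=\frac{-2}{\pi(4s^2-1)},\qquad
\frac{\phi_s(-\frac12+\eta)}{\phi_0(-\frac12+\eta)}=1-4\eta h_s+O(\eta^2),\qquad
\phi_0(-\tfrac12+\eta)=\frac{1+O(\eta)}{\pi\eta}.
$$

We obtain, with $\kappa$ independent of $s$ and $d$,

$$
u_z=\frac2{\pi^2z}\left[\frac1{4d^2-1}-\frac1{4s^2-1}\right]-\frac{(s^2-d^2)(\log z+\kappa-2h_s-2h_d)}{4\pi^2z^3}+O(z^{-7/2}).\tag{A5}
$$

Equations (A1)–(A3) now give

$$
K_n\simeq-\frac{4\hat A}{\pi^2z}-\frac{(\log z+\kappa)\hat B+2\hat G}{2\pi^2z^3}+O(z^{-7/2}),\tag{A6}
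$$

where

$$
\hat A=\sum_{d\ge1}\frac{a_{-d}a_d}{4d^2-1},\qquad \hat B=\sum_{d\ge1}d^2a_{-d}a_d,
$$

$$
\hat G=\sum_{d\ge1}h_d\sum_{y,y'}\left[(y-y')^2-d^2\right]e_d(y)^\dagger e_d(y').
$$

The operators $\hat A$ and $\hat B$ are diagonal in the boson basis, with eigenvalues $A(\mu)$ and $B(\mu)$.

*The operator $\hat G$.* Put $L_d=\sum_yy\,e_d(y)$ and $M_d=\sum_yy^2e_d(y)$, so that

$$
\hat G=\sum_{d\ge1}h_d\left(M_d^\dagger a_d+a_{-d}M_d-2L_d^\dagger L_d-d^2a_{-d}a_d\right).\tag{A7}
$$

With $\varsigma(u)=2\sinh(u/2)$, the boson-fermion correspondence [15] states that, for $d\neq0$,

$$
\sum_ye^{uy}e_d(y)=\frac1{\varsigma(u)}\,[\zeta^{-d}]\,{:}\exp\Big(\sum_{k\ne0}\frac{\varsigma(ku)}k\,a_k\zeta^{-k}\Big){:}
$$

on $\mathcal F_0$. Here $[\zeta^{-d}]$ extracts a coefficient, and the colons denote boson normal ordering. Expanding in $u$, with $a_0=0$, yields

$$
L_d=\frac12\sum_{k+l=d}{:}a_ka_l{:}\,,\qquad M_d=\frac13\sum_{j+k+l=d}{:}a_ja_ka_l{:}+\frac{d^2-1}{12}\,a_d .
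$$

Let $m_k$ be the multiplicity of the part $k$ in $\mu$, and put $b_k=km_k$. With all summation indices positive,

$$
\begin{aligned}
\langle\mu|a_{-d}M_d|\mu\rangle&=2b_d\sum_{k\ne d}b_k+d^2m_d(m_d-1)+\frac{d^2-1}{12}\,b_d,\\
\langle\mu|L_d^\dagger L_d|\mu\rangle&=\sum_{\substack{k<l\\k+l=d}}b_kb_l+\frac14\sum_{2k=d}k^2m_k(m_k-1)+\sum_k(b_k+k)\,b_{k+d}.
\end{aligned}
$$

Substituting into (A7) and collecting single parts and pairs of parts gives $\langle\mu|\hat G|\mu\rangle=G(\mu)$, with the functions (5).

The operator $\hat G$ contains only quadratic and quartic boson terms. An off-diagonal element therefore either replaces two parts by a different pair with the same sum, or exchanges one part with three. The function $k/(4k^2-1)$ is positive, decreasing and strictly convex for $k\ge1$, so each of these moves changes $A$.

Thus the compression of $\hat G$ to every eigenspace of $\hat A$ is diagonal. First-order degenerate perturbation theory in (A6) gives (6), with second-order corrections of size $O(z^{-5}\log^2z)$. ∎

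As a check, (A1) shows directly that the two eigenvalues at $n=2$ differ by $-4u_z(2,1)$. Equations (6) and (A5) agree on this difference, since $G(1,1)-G(2)=14$.

## Appendix B: Counting identifiable partitions

We prove Proposition 2. The idea is to add a few large parts to a partition, so that the others can be read from the denominators of $G$.

*Input on primes.* We use the following case of a theorem of Matomäki, Radziwiłł and Tao [18, Theorem 1.3(i)]. Suppose $X^{8/33+\varepsilon}\le H\le X^{1-\varepsilon}$ for a fixed $\varepsilon>0$. Then, for all but $O(H/\log^4X)$ integers $h$ with $|h|\le H$,

$$
\sum_{X<m\le2X}\Lambda(m)\Lambda(m+h)=\mathfrak S(h)X+O(X/\log^4X).
$$

Here $\Lambda$ is the von Mangoldt function, and the singular series obeys $\mathfrak S(h)>1$ for even $h\neq0$.

Take $N$ large, and set

$$
X=N^{0.9},\qquad Y=\lfloor\sqrt N\log^2N\rfloor,\qquad r=2\lceil\log^3N\rceil .
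$$

Apply the theorem with $H=2Y$. Higher prime powers contribute negligibly. We obtain a set $\mathcal T\subset\{1,\dots,Y\}$, missing only $O(Y/\log^4N)$ elements, with the following property. For each $t\in\mathcal T$, a fraction at least $c/\log N$ of the primes $q\in(X,2X]$ have $q+2t$ prime, where $c>0$ is a constant.

*Choice of the large parts.* There are primes $q_1,\dots,q_r\in(X,2X]$ such that

1. $|q_i-q_j|>10N^{0.7}$ for $i\ne j$;
2. for every $t\in\mathcal T$, at least two of the numbers $q_i+2t$ are prime.

To see this, draw the primes independently and uniformly. Property 1 fails with probability $O(r^2N^{-0.2}\log N)$. Splitting the draws into two halves shows that property 2 fails with probability at most $2Ye^{-c\log^2N}$. Both bounds tend to zero.

Put $l_i=(q_i-1)/2$, with $l_1$ the largest. Let $\mathcal S=\{k:\ k-1\in\mathcal T,\ k\in\mathcal T\}$. We consider the partitions

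$$
\mu=\{l_1,\dots,l_r\}\cup\nu,\qquad|\nu|\le N,\qquad\text{all parts of }\nu\text{ in }\mathcal S .\tag{B1}
$$

Their size is at most $N+rX=N+o(N)$.

*Counting.* Every partition of $N$ splits into an admissible $\nu$ and a remainder. The remainder is specified by at most $N/Y$ parts larger than $Y$ and by the multiplicities of $O(Y/\log^4N)$ excluded sizes. Both numbers are $O(\sqrt N/\log^2N)$. The number of possible remainders is therefore at most

$$
(N+1)^{O(\sqrt N/\log^2N)}=e^{o(\sqrt N)} .
$$

So (B1) contains at least $p(N)e^{-o(\sqrt N)}$ partitions. It remains to show that each is identifiable. Let $\tilde\mu$ have the same size and the same $A$, $B$ and $G$ as $\mu$.

*Step 1: locating the large parts.* Say that a part $k$ *serves* $q_i$ if $q_i$ divides $2k-1$ or $2k+1$. In $\mu$, only $l_i$ serves $q_i$. Hence $q_i$ divides the reduced denominator of $A(\mu)$, and some part $\tilde l_i$ of $\tilde\mu$ must serve $q_i$.

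Either $\tilde l_i\in\{l_i,l_i+1\}$ or $\tilde l_i>3l_i$. A part of the first kind serves no other $q_j$, by property 1. No part $k$ serves three of the primes, since $2k+1<X^2$. A part of the second kind therefore contributes at least $\frac{27}2l_i^3$ to $B$ for each index $i$ assigned to it.

If the second case occurred for some $i$, we would have $B(\tilde\mu)\ge\sum_jl_j^3+12l_i^3$. This is impossible, because

$$
B(\nu)\le Y^2N<N^{2.1}<12l_i^3 .
$$

Thus $\tilde\mu=\{\tilde l_1,\dots,\tilde l_r\}\cup\tilde\nu$ with $\tilde l_i\in\{l_i,l_i+1\}$. Moreover $B(\tilde\nu)\le B(\nu)$, so all parts of $\nu$ and $\tilde\nu$ are smaller than $N^{0.7}$.

*Step 2: fixing the large parts.* By (5), $G$ is an integer combination of the $h_d$. For an odd prime $p$ and $0\le2d\le3p$, the number $ph_d$ has denominator prime to $p$, and

$$
p\,h_d\equiv\mathbf 1[2d>p]\pmod p .\tag{B2}
$$

Take a prime $p\in(2.5\,l_1,\,2.9\,l_1)$. Then (B2) applies to every index in $G(\mu)$ and $G(\tilde\mu)$. Only sums of two large parts can exceed $p/2$. Equality of the two values of $G$ therefore implies that $p$ divides

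$$
\Delta(p)=\sum_{i<j}\Big(\tilde l_i\tilde l_j\,\mathbf 1[2(\tilde l_i+\tilde l_j)>p]-l_il_j\,\mathbf 1[2(l_i+l_j)>p]\Big).
$$

Every summand is nonnegative, and both indicators equal one for all pairs $(1,j)$. If some $\tilde l_i\ne l_i$, then $0<\Delta(p)\le4N^2<X^3$ for every such $p$.

The function $\Delta$ takes at most $r^2+1$ values, and each value has at most two prime factors larger than $X$. The range of $p$, however, contains of order $X/\log X$ primes, all larger than $X$. This contradiction shows that $\tilde l_i=l_i$ for all $i$. In particular, $|\tilde\nu|=|\nu|$.

*Step 3: reading the small parts.* Let $S_t(\nu)$ be the sum of the parts of $\nu$ that exceed $t$. Take $t\in\mathcal T$ and a prime $p=q_i+2t$. Then $2d>p$ means $d>l_i+t$.

Terms involving only large parts cancel in $G(\mu)-G(\tilde\mu)$, and (B2) applies to all the others. After multiplication by $p$, they contribute as follows modulo $p$, where $k$ denotes a small part.

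- Terms involving only small parts contribute zero.
- For $j\ne i$, the indices $l_j-k$, $l_j$ and $l_j+k$ lie on the same side of $l_i+t$, by property 1. So $g(l_j,k)$ contributes zero.
- The term $g(l_i,k)$ contributes $-2l_ik\,\mathbf 1[k>t]$.

Hence $p$ divides $S_t(\nu)-S_t(\tilde\nu)$. By property 2 this holds for two distinct primes larger than $X$. The difference has modulus at most $N<X^2$, so it vanishes.

Finally, $S_{k-1}-S_k$ equals $k$ times the multiplicity of $k$. Thus $\nu$ and $\tilde\nu$ have the same multiplicity for every $k\in\mathcal S$. These parts already exhaust $|\nu|=|\tilde\nu|$, so $\tilde\nu=\nu$. ∎

## Appendix C: Dispersive pairs in 2D

We prove Theorem 3. The free two-particle Hamiltonian $H_0$ has spectrum $\gamma\mathbb Z$, so $e^{-it_BH_0}=1$ at the Bloch period $t_B=2\pi/\gamma$. Let $V$ now be the projector onto neighboring pairs. Then $F=e^{-it_BH}$ is the time-ordered exponential of $-iU\int_0^{t_B}V(t)\,dt$, where $V(t)=e^{itH_0}Ve^{-itH_0}$.

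The operator $V(t)$ is translation invariant. Write the two momenta as $P\pm k$. At fixed $P$, and up to the orientation of the momenta, $V(t)$ projects onto the two functions

$$
\sqrt2\,\sin k_a\,\exp\Big(2iz\sum_{b=1}^2\big[\sin(P_b+\gamma t)-\sin P_b\big]\cos k_b\Big),\qquad a=1,2 .
$$

Hence $F_P-1$ is trace class, analytic in $P$ and entire in $U$. The coefficient of $U^2$ in its trace is $-\frac12\iint\operatorname{tr}[V(t)V(t')]\,dt\,dt'$. Integration over $k$ gives

$$
\operatorname{tr}[V(t)V(t')]=f_1(\alpha_1)f_0(\alpha_2)+f_0(\alpha_1)f_1(\alpha_2),
$$

where $f_0(\alpha)=J_0(\alpha)^2$, $f_1(\alpha)=4J_1(\alpha)^2/\alpha^2$, and

$$
\alpha_b=\rho\cos(P_b+\theta),\qquad\rho=4z\sin\frac{\gamma(t-t')}2,\qquad\theta=\frac{\gamma(t+t')}2 .
$$

Both $f_0$ and $f_1$ have power series $\sum_j(-1)^jc_j\alpha^{2j}$ with $c_j>0$ and $c_{j+1}/c_j=O(j^{-2})$. For either function, the coefficient of $e^{2im\theta}$ in $f(\rho\cos\theta)$ is

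$$
\sum_{j\ge m}(-1)^jc_j\,(\rho/2)^{2j}\binom{2j}{j-m}.
$$

Successive terms have ratio $O(\rho^2/m)$. For large $m$, both coefficients therefore have the sign $(-1)^m$ whenever $0<|\rho|\le4z$. Their product is positive, so the double time integral has a nonzero Fourier component $e^{2im(P_1-P_2)}$.

There are thus two momenta $P$ and $P'$ for which $\operatorname{tr}(F_P-F_{P'})$ is a nonzero entire function of $U$. Outside its discrete zero set, the eigenvalues of $F_P$ different from $1$ cannot all be independent of $P$. These eigenvalues are isolated and have finite multiplicity. Analytic perturbation theory then provides an open set of momenta with a smooth eigenvector and an eigenphase $\vartheta(P)$ satisfying $\nabla\vartheta\ne0$. The eigenvector decays rapidly in the relative coordinate, because it lies in the range of $F_P-1$.

Take a smooth wave packet $\psi$ in this band. The center of mass acts as $\mathbf X=\frac i2\nabla_P$, so

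$$
\|\mathbf XF^j\psi\|=\tfrac j2\,\|(\nabla\vartheta)\psi\|+O(1).
$$

The component along the field stays bounded, since energy is conserved and the hopping and interaction are bounded for two particles. The linear growth is therefore perpendicular to the field. ∎
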